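# The Symplectic Schur Process Beyond the Stable Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symplectic Schur process of Cuenca and Mucciconi is a signed determinantal measure. It was known to describe Berele insertion only while the time does not exceed the rank. We remove this restriction. We construct a process of finite rank that is a probability measure for arbitrary admissible Schur-positive specializations, and we prove that it is determinantal. It gives the law of Berele insertion at all times, jointly over levels along space-like paths. We deduce that the particles meet the wall through the hard-edge Pearcey process, with no regularity assumption on the parameters, and that they can leave it through a second such cusp. We also show that the Pearcey-like kernel found by Cuenca and Mucciconi is not a correlation kernel, and that no specialization is nonnegative on all universal symplectic characters.

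## 1. Introduction

### 1.1 Background

The Schur process [OR] has a counterpart of type C, introduced by Cuenca and Mucciconi [CM]. Their *symplectic Schur process* gives a tuple of partitions the weight

$$
s_{\lambda^{(1)}}(\mathcal B^1)\prod_{j=1}^{k-1}\Big[s_{\lambda^{(j)}/\mu^{(j)}}(\mathcal A^j)\,T_{\mu^{(j)},\lambda^{(j+1)}}(\mathcal B^{j+1})\Big]\,\mathrm{SP}_{\lambda^{(k)}}(\mathcal A^k). \tag{1.1}
$$

Here $\mathrm{SP}_\lambda$ is a universal symplectic character, $T_{\lambda,\mu}=\sum_\kappa s_{\lambda/\kappa}s_{\mu/\kappa}$, and $\mathcal A^j,\mathcal B^j$ are specializations. Their main theorem states that the normalized weights are determinantal, with an explicit kernel $K^{\mathrm{SSP}}$. The case $k=1$ is due to Betea [Bet].

The weights can be negative. Positivity is proved in [CM] for variable specializations with $\mathcal A^k=(x_1^\pm,\dots,x_n^\pm)$, provided that the $\mathcal B^j$ have at most $n$ variables in total. We call this the *stable range*. It covers the first $n$ steps of Berele insertion, whereas the liquid region reaches the wall only later. Three questions were left open.

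1. What are the correlations of Berele insertion after time $n$, and what is its limit at the wall?
2. Does the Pearcey-like kernel $\mathcal K$, obtained in [CM, Thm. 1.6] from the signed measure, define a point process, as numerical tests suggested?
3. For which specializations is (1.1) nonnegative, and is any specialization nonnegative on all $\mathrm{SP}_\lambda$?

We answer the first two. For the third, we settle the existence question, and we give the classification when $\mathcal A^k$ is a Laurent specialization and the others are Schur-positive.

The closest earlier results concern other dynamics with a wall. Borodin and Kuan [BK] introduced the use of Chebyshev expansions for orthogonal Plancherel growth. Cerenzia [C] treated the symplectic case, and found the discrete Jacobi and Pearcey limits at the wall. Extensions appear in [K1, CK, A, K2]. Those kernels are for a fixed time and homogeneous levels, which in our notation means $x_i=1$. The limit kernel in Theorem 1.4 is not new: it belongs to the hard-edge Pearcey family of [DF, KMW, DV, CK]. The use of space-like paths follows Borodin and Ferrari [BF].

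### 1.2 Probabilistic interpretation: Berele insertion at all times

Fix $x_1,\dots,x_n>0$ and put $x_*=\min_i\min(x_i,x_i^{-1})$. The letters $1<\bar1<\dots<n<\bar n$ receive the weights

$$(\mathsf a_1,\dots,\mathsf a_{2n})=(x_1,x_1^{-1},\dots,x_n,x_n^{-1}).$$

Let $y_1,y_2,\ldots\in(0,x_*)$. At time $t$ we form a weakly increasing word with $\mathrm{Geo}(\mathsf a_ky_t)$ copies of the $k$-th letter, all counts being independent. These words are successively Berele-inserted [Ber] into the empty symplectic tableau.

The *level* $\mathsf x_k(t)$ is the shape occupied by the first $k$ letters at time $t$. The array of levels is the push-pull-block dynamics of [CM, §1.2]. If level $2r$ has shape $\lambda$, we place *particles* at the sites $\lambda_a+r+1-a$, $1\le a\le r$, of $\mathbb N=\{1,2,\dots\}$. The other sites are *holes*, and the wall is at $0$.

### 1.3 Main results

#### 1.3.1 The process of finite rank

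A Schur-positive specialization $\rho$ has generating function

$$H(\rho;z)=e^{\gamma z}\prod_i\frac{1+\beta_iz}{1-\alpha_iz}.$$

Call $\rho$ *admissible* if all $\alpha_i<x_*$. Put $\psi_\rho(z)=H(\rho;z)H(\rho;z^{-1})$, and define $T^{(r)}_{\lambda,\mu}(\rho)$ by

$$
\mathrm{sp}_\lambda(z_1^\pm,\dots,z_r^\pm)\prod_{i=1}^r\psi_\rho(z_i)=\sum_{\ell(\mu)\le r}T^{(r)}_{\lambda,\mu}(\rho)\,\mathrm{sp}_\mu(z_1^\pm,\dots,z_r^\pm). \tag{1.2}
$$

A *path* is a sequence of levels $2n=k_0,k_1,\dots,k_L=0$ whose steps are of two kinds.

- A *level step* has $k_j=k_{j-1}-1$ and weight $\mathsf w_j(\lambda,\mu)=s_{\lambda/\mu}(\mathsf a_{k_{j-1}})$.
- A *time step* has $k_j=k_{j-1}=2r$. It carries an admissible $\rho_j$ and has weight $\mathsf w_j(\lambda,\mu)=T^{(r)}_{\lambda,\mu}(\rho_j)$.

Put $r_j=\lceil k_j/2\rceil$. The *symplectic Schur process of finite rank* is the measure proportional to $\prod_j\mathsf w_j(\lambda^{(j-1)},\lambda^{(j)})$ on sequences with $\lambda^{(0)}=\varnothing$ and $\ell(\lambda^{(j)})\le r_j$.

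Let $\psi_j$ be the product of the $\psi_{\rho_i}$ over the time steps $i\le j$, and let

$$E_j(z)=\psi_j(z)\prod_{m\le k_j}(1-\mathsf a_mz).$$

Fix $R\in(0,x_*)$ larger than all the $\alpha$-parameters and such that $\psi_L$ has no zero on $|w|=R$.

**Theorem 1.1.** For every path, the process of finite rank is a probability measure. The point process $\{(j,\lambda^{(j)}_a-a):a\le r_j\}$, on the sites $(j,v)$ with $v\ge-r_j$, is determinantal with kernel

$$
K(i,u;j,v)=-\oint_{|w|=R}\frac{dw}{2\pi\mathrm i}\sum_z\operatorname{Res}_z\left[\frac{E_i(w)}{E_j(z)}\,\frac{1-w^2}{(1-zw)(1-z^{-1}w)}\,\frac{w^u}{z^{v+2}}\right]. \tag{1.3}
$$

The sum runs over the distinct points among $\mathsf a_1^{-1},\dots,\mathsf a_{k_j}^{-1}$ and, if $i>j$, also over $z=w$ and $z=w^{-1}$.

No relation between the rank and the size of the specializations is assumed. In the stable range, and one variable beyond it, the process is that of [CM] (Proposition 4.2). On even levels, $K$ is $K^{\mathrm{SSP}}$ minus its mirror image in the wall (Proposition 4.3).

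**Theorem 1.2.** Let $(k_j,t_j)$ start at $(2n,0)$ and end at level $0$, with steps $(k,t)\to(k-1,t)$ or, for even $k$, $(k,t)\to(k,t+1)$. Then $(\mathsf x_{k_j}(t_j))_j$ is the process of finite rank with $\rho_j=(y_{t_j})$. In particular, it is determinantal with kernel (1.3).

#### 1.3.2 Positive specializations

**Theorem 1.3.**

(a) If $\mathrm{SP}_\lambda(\mathcal A)\ge0$ whenever $\ell(\lambda)\le r+1$, then $h_1(\mathcal A)\ge2r$. The bound is attained by $\mathcal A=(1^{2r})$. Hence no specialization is nonnegative on all $\mathrm{SP}_\lambda$.

Now let all the specializations in (1.1) other than $\mathcal A^k$ be Schur-positive, and put $\mathcal B=\mathcal B^1\cup\dots\cup\mathcal B^k$.

(b) If $\mathcal B$ has $\gamma>0$ or infinitely many nonzero parameters, then for every $\mathcal A^k$ some weight is negative.

(c) If $\mathcal A^k=(x_1^\pm,\dots,x_r^\pm)$ with $x_i>0$, then all weights are nonnegative if and only if $\mathcal B$ consists of at most $r+1$ variables.

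#### 1.3.3 Asymptotics at the wall

A *vertex* $p=(r,t)$, with $1\le r\le n$, stands for level $2r$ at time $t$. Write $(r,t)\preceq(r',t')$ if $r\ge r'$ and $t\le t'$. Put

$$
\xi_i=x_i+x_i^{-1},\qquad \eta_j=y_j+y_j^{-1},\qquad \xi_{\max}=\max_{i\le n}\xi_i,\qquad F_p(\xi)=\frac{\prod_{i\le r}(\xi_i-\xi)}{\prod_{j\le t}(\eta_j-\xi)}.
$$

For $\xi_0\in[-2,2]$ with $F_p(\xi_0)\ne0$, define

$$
D_p=(\log F_p)'(\xi_0),\qquad V_p=\frac{D_p}{\xi_{\max}-\xi_0}-(\log F_p)''(\xi_0).
$$

The number $V_p$ is nonnegative, by (6.1). Up to a linear change of variables, the hard-edge Pearcey kernel with parameter $1/2$ is

$$
\begin{aligned}
\mathcal P(\tau,\alpha;\tau',\alpha')={}&-\mathbf 1_{\tau<\tau'}\,\frac2\pi\int_0^\infty e^{(\tau-\tau')s^2/2}\sin(\alpha s)\sin(\alpha's)\,ds\\
&+\frac2\pi\int_0^\infty ds\int_{-\mathrm i\infty}^{\mathrm i\infty}\frac{dZ}{2\pi\mathrm i}\,\frac{e^{\tau s^2/2-s^4/24}}{e^{\tau'Z/2-Z^2/24}}\,\frac{s\sin(\alpha s)}{s^2-Z}\,\frac{\sin(\alpha'\sqrt Z)}{\sqrt Z}.
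\end{aligned}\tag{1.4}
$$

**Theorem 1.4 (Universality at the cusps).** Consider a sequence of Berele processes in which $n$ and all parameters may vary. In each of them choose vertices $p_1\prec\dots\prec p_d$, with $d$ fixed. Let $\xi_0=2\varepsilon$ with $\varepsilon=\pm1$. If $\varepsilon=1$, assume that the $x_i$ stay bounded away from $1$. Suppose that

$$
\sigma:=(12V_{p_1})^{1/4}\to\infty,\qquad -2\varepsilon D_{p_j}/\sigma^2\to\tau_j,
$$

where $\tau_1,\dots,\tau_d$ are distinct real numbers. Take the holes if $\varepsilon=-1$ and the particles if $\varepsilon=1$, and divide their positions by $\sigma$. The resulting configurations at $p_1,\dots,p_d$ converge jointly in distribution to the determinantal process with kernel $\mathcal P$ at times $\tau_1,\dots,\tau_d$.

In particular, let $\lambda$ be the shape at $p_1=(r,t)$. Let $X=r-\ell(\lambda)$ if $\varepsilon=-1$, and $X=\lambda_r$ if $\varepsilon=1$. Then for every $s>0$,

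$$\mathbb P(X>s\sigma)\to\det\big(1-\mathcal P(\tau_1,\cdot\,;\tau_1,\cdot)\big)_{L^2(0,s)}.$$

For $\varepsilon=-1$ the hypotheses say only that the rescaled lattice spacing tends to zero and that the rescaled times converge. The parameters need not be bounded, separated from each other, or asymptotically distributed.

The remaining behaviour at the wall is covered by a bound that is uniform in all parameters. We write $K(p,m;q,l)$ for the kernel in the coordinates of §1.2.

**Theorem 1.5 (Local law at the wall).** Let $\xi_0=2\cos\theta$, with $\theta\in[0,\pi]$, maximize $F_p$ on $[-2,2]$. Put $A=\max\big(1,\max_{i\le r}(\xi_i-\xi_0)^{-1}\big)$. If $V_p\ge\max(8,2l)A^2$, then

$$
\Big|K(p,m;p,l)-\frac2\pi\int_0^\theta\sin(l\phi)\sin(m\phi)\,d\phi\Big|\le C_{l,m}V_p^{-1/2},
$$

where $C_{l,m}$ depends only on $l$ and $m$.

For example, let $x_i=x$, $y_j=y$, $r=n$ and $t\sim\nu n$, and put

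$$\nu_-=\frac{x(1+y)^2}{y(1+x)^2},\qquad \nu_+=\frac{x(1-y)^2}{y(1-x)^2}.$$

The sites near the wall are fully occupied for $\nu<\nu_-$, liquid for $\nu_-<\nu<\nu_+$, and empty for $\nu>\nu_+$. Theorem 1.4 describes both transitions. The second one does not occur when $x=1$.

For $x=1$ and $y=1/2$ we get $\nu_-=9/8$, $\sigma\sim(n/12)^{1/4}$ and $t\approx9n/8+\sqrt{27n/64}\,\tau$. This is exactly the scaling of [CM, Thm. 1.6], so the limit of the Berele process there is $\mathcal P$.

**Theorem 1.6.** Let $\mathcal K$ be the kernel of [CM, Thm. 1.6], recalled in §6.5. Then

$$\mathcal P(\tau,\alpha;\tau,\alpha')=\mathcal K(\tau,\alpha;\tau,\alpha')-\mathcal K(\tau,\alpha;\tau,-\alpha').$$

Moreover, for fixed $a>0$ and $\alpha=a/\sqrt{6\tau}$,

$$
\mathcal K(\tau,\alpha;\tau,\alpha)=\big(\sin a+o(1)\big)\,\frac{e^{3\tau^2/2}}{\sqrt3\,\pi\,\tau^{3/2}}\qquad(\tau\to+\infty).
$$

Thus $\mathcal K$ takes negative values on the diagonal, and it is not the correlation kernel of a point process.

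### 1.4 Outlook

We do not treat the bulk or the soft edges after time $n$, although (1.3) is valid there. Theorem 1.3 leaves open which non-Laurent $\mathcal A^k$ give nonnegative weights when $\mathcal B$ has finitely many parameters. Time steps in Theorem 1.2 are confined to even levels because odd levels do not evolve autonomously. For instance, level $1$ records the running maximum of a random walk.

## 2. Background on symmetric functions

**Schur-positive specializations.** The form of $H(\rho;z)$ in §1.3.1, with nonnegative summable parameters, is the Edrei–Thoma theorem; see [BO]. Suppose $\rho$ has $p$ nonzero $\alpha$'s and $q$ nonzero $\beta$'s. By the tableau formula for supersymmetric Schur functions, the support $\mathbb Y(\rho)=\{\lambda:s_\lambda(\rho)>0\}$ is the hook $\{\lambda_{p+1}\le q\}$ if $\gamma=0$ and $p+q<\infty$. Otherwise it consists of all partitions.

**Symplectic Schur polynomials.** For $\xi=z+z^{-1}$ put $U_l(\xi)=(z^l-z^{-l})/(z-z^{-1})$. For $l\geq1$ this is a monic polynomial of degree $l-1$. These polynomials are orthonormal for $d\mu=\frac1{2\pi}\sqrt{4-\omega^2}\,d\omega$ on $[-2,2]$. Weyl's formula reads

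$$
\mathrm{sp}_\lambda(z_1^\pm,\dots,z_r^\pm)=\frac{\det[U_{\lambda_a+r+1-a}(z_b+z_b^{-1})]}{\det[U_{r+1-a}(z_b+z_b^{-1})]}. \tag{2.1}
$$

Let $\chi_k(\lambda)$ be the sum of $\prod_{m\le k}s_{\nu^m/\nu^{m-1}}(\mathsf a_m)$ over chains $\varnothing=\nu^0,\dots,\nu^k=\lambda$ with $\ell(\nu^m)\le\lceil m/2\rceil$. This is the total weight of the symplectic tableaux of shape $\lambda$ in the first $k$ letters. It is positive when $\ell(\lambda)\le\lceil k/2\rceil$. By King's formula [Ki], $\chi_{2r}(\lambda)=\mathrm{sp}_\lambda(x_1^\pm,\dots,x_r^\pm)$.

**Universal characters.** By [KT],

$$
\mathrm{SP}_\lambda=\det[e_{\lambda'_i-i+j}-e_{\lambda'_i-i-j}],\qquad h_1\,\mathrm{SP}_\lambda=\sum_{\mu=\lambda\pm\square}\mathrm{SP}_\mu. \tag{2.2}
$$

For $\mathcal X=(x_1^\pm,\dots,x_r^\pm)$ we have $\mathrm{SP}_\lambda(\mathcal X)=\mathrm{sp}_\lambda(\mathcal X)$ when $\ell(\lambda)\le r$. Since $e_{r+j}(\mathcal X)=e_{r-j}(\mathcal X)$, the determinant in (2.2) also gives

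$$
\mathrm{SP}_\lambda(\mathcal X)=0\ \text{ if }\ell(\lambda)=r+1,\qquad \mathrm{SP}_{(1^{r+2})}(\mathcal X)=-\mathrm{sp}_{(1^r)}(\mathcal X). \tag{2.3}
$$

Finally, [CM, Prop. 4.4] states that

$$\sum_\nu T_{\lambda,\nu}(\rho)T_{\nu,\mu}(\rho')=H(\rho;\rho')\,T_{\lambda,\mu}(\rho\cup\rho'),\tag{2.4}$$

where $H(\rho;\rho')$ is the Cauchy kernel.

## 3. Positive specializations

*Proof of Theorem 1.3.* (a) Put $h=h_1(\mathcal A)=\mathrm{SP}_{(1)}(\mathcal A)\ge0$. If $\ell(\lambda)\le r$, then (2.2) and the hypothesis give

$$h\,\mathrm{SP}_\lambda(\mathcal A)\ge\sum_{\mu=\lambda\pm\square,\ \ell(\mu)\le r}\mathrm{SP}_\mu(\mathcal A).$$

Iterate this from $\lambda=\varnothing$. We find that $h^{2m}$ is at least the number of walks of length $2m$ from $\varnothing$ to $\varnothing$ through partitions with at most $r$ rows. By (2.2) and (2.3), that number is the multiplicity of the trivial character in $\mathrm{sp}_{(1)}^{2m}$. It therefore equals $\int(\operatorname{tr}g)^{2m}dg$, taken over the compact group $Sp(2r)$.

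The $2m$-th root of this integral tends to $\max|\operatorname{tr}g|=2r$, so $h\ge2r$. Sharpness follows from (2.3). A specialization nonnegative on all $\mathrm{SP}_\lambda$ would satisfy $h\ge2r$ for every $r$, which is impossible.

(b), (c) All factors in (1.1) except the last are nonnegative. We claim that their product is positive for some tuple ending in $\lambda^{(k)}=\lambda$ if and only if $\lambda\in\mathbb Y(\mathcal B)$.

If $\lambda\in\mathbb Y(\mathcal B)$, take $\mu^{(j)}=\lambda^{(j)}$, and use $T_{\mu,\nu}\ge s_{\nu/\mu}$ together with the branching rule for Schur functions.

Conversely, suppose that the product is positive and that $\lambda^{(j)}\in\mathbb Y(\mathcal B^1\cup\dots\cup\mathcal B^j)$. There is $\kappa\subseteq\mu^{(j)}\subseteq\lambda^{(j)}$ with $s_{\lambda^{(j+1)}/\kappa}(\mathcal B^{j+1})>0$. Supports are closed under taking subdiagrams, so the branching rule gives $\lambda^{(j+1)}\in\mathbb Y(\mathcal B^1\cup\dots\cup\mathcal B^{j+1})$. The claim follows by induction.

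Thus all weights are nonnegative exactly when $\mathrm{SP}_\lambda(\mathcal A^k)\ge0$ on $\mathbb Y(\mathcal B)$. Part (b) now follows from (a). Part (c) follows from (2.3), because $\mathbb Y(\mathcal B)$ contains $(1^{r+2})$ unless $\mathcal B$ consists of at most $r+1$ variables. ∎

## 4. The process of finite rank

### 4.1 Transfer matrices

To keep the number of points constant, we send the particle lost in the step $2r-1\to2r-2$ to an absorbing state $\partial_r$. This is a version of the usual virtual particles.

Let $\mathfrak X_j=\mathbb N\sqcup\{\partial_{r_j+1},\dots,\partial_n\}$. Encode $\lambda^{(j)}$ by the $n$-element subset consisting of the numbers $\lambda^{(j)}_a+r_j+1-a$, $a\le r_j$, followed by all the $\partial$'s of $\mathfrak X_j$.

Define matrices $W_j$ on $\mathfrak X_{j-1}\times\mathfrak X_j$ by $W_j(\partial_b,\partial_b)=1$ and the following table. All other entries are zero, and $\hat\psi$ denotes the Laurent coefficients of $\psi_{\rho_j}$.

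| step | $W_j(l,m)$ | $W_j(l,\partial_r)$ |
|---|---|---|
| time step | $\hat\psi(l-m)-\hat\psi(l+m)$ | |
| $2r\to2r-1$ | $x_r^{m-l}\,\mathbf 1_{m\le l}$ | |
| $2r-1\to2r-2$ | $x_r^{l-m-1}\,\mathbf 1_{m<l}$ | $x_r^{l-1}$ |

By the choice of $R$, these matrices act boundedly on row vectors with $\sum_l|c_l|R^{-l}<\infty$.

Put $\epsilon_j(z)=1$ if $k_j$ is even and $\epsilon_j(z)=1-z/x_{r_j}$ if $k_j$ is odd. Define

$$
U^j_l(\xi)=\frac{z^{-l}\epsilon_j(z)-z^l\epsilon_j(z^{-1})}{z^{-1}-z}.
$$

This equals $U_l$ on even levels and $U_l-x_{r_j}^{-1}U_{l-1}$ on odd levels. At position $j$ of the path, we identify a row vector with its $\partial$-entries together with the function $f=\sum_lc_lU^j_l$ on the ellipse $\Omega=\{z+z^{-1}:R\le|z|\le1\}$. Every function analytic near $\Omega$ has such an expansion. Its coefficients are

$$
[U^j_m]f=\oint_{|w|=R}\frac{dw}{2\pi\mathrm i}\,\frac{(1-w^2)w^{m-2}}{\epsilon_j(w)}\,f(w+w^{-1}), \tag{4.1}
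$$

as one checks on $f=U_l^j$. We also regard each $\psi_\rho$ as a function of $\xi$. It is analytic near $\Omega$ and positive at every $\xi_i$.

**Lemma 4.1.**

(a) A time step multiplies $f$ by $\psi_{\rho_j}$. The step $2r\to2r-1$ leaves $f$ unchanged. The step $2r-1\to2r-2$ puts $f(\xi_r)$ at $\partial_r$ and replaces $f$ by $(f-f(\xi_r))/(\xi-\xi_r)$.

(b) The minor of $W_j$ between the encodings of $\lambda$ and $\mu$ is $\mathsf w_j(\lambda,\mu)$.

(c) We have $T^{(r)}_{\lambda,\mu}(\rho)\ge0$. For a single variable $y$ and $\ell(\lambda),\ell(\mu)\le r$, we have $T^{(r)}_{\lambda,\mu}(y)=T_{\lambda,\mu}(y)$.

The last identity is Sundaram's Pieri rule [S].

*Proof.* (a) By boundedness it suffices to check basis vectors. For a time step, expand $\psi_{\rho_j}(z)(z^l-z^{-l})$. For level steps, write $x=x_r$ and $O_l=U_l-x^{-1}U_{l-1}$. The recurrence $\xi U_m=U_{m+1}+U_{m-1}$ gives $(\xi-\xi_r)U_m=O_{m+1}-xO_m$. Telescoping yields

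$$
U_l=\sum_{m\le l}x^{m-l}O_m,\qquad O_l=x^{l-1}+(\xi-\xi_r)\sum_{m<l}x^{l-m-1}U_m.
$$

(b) For level steps this is the Jacobi–Trudi formula, with $\partial_r$ playing the role of $m=0$. For time steps, apply the Cauchy–Binet formula to the numerator of (2.1) and compare with (1.2).

(c) For $\rho=(y)$ we have $W_j(l,m)=(y^{|l-m|}-y^{l+m})/(1-y^2)$. Hence $W_j=\mathsf D\mathsf D^{\mathsf T}$ on $\mathbb N$, where $\mathsf D(l,m)=y^{l-m}\mathbf 1_{m\le l}$. The minors of $\mathsf D$ are the $s_{\lambda/\kappa}(y)$, so Cauchy–Binet gives $T_{\lambda,\mu}(y)$.

For a single parameter $\beta$ we have $W_j=\mathsf D^{\mathsf T}\mathsf D$ with $\mathsf D(l,m)=\mathbf 1_{l=m}+\beta\mathbf 1_{l=m+1}$. This bidiagonal matrix is totally nonnegative.

The matrix $W_j$ is multiplicative in $\psi_\rho$. Every $\psi_\rho$ is a uniform limit, on the unit circle, of finite products of these two kinds. Hence all minors are nonnegative. ∎

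Put $c_j=1$ for a level step and $c_j=\prod_{i\le r_j}\psi_{\rho_j}(x_i)$ for a time step. By (1.2) and the definition of $\chi_k$, the numbers

$$
\frac{\mathsf w_j(\lambda,\mu)\,\chi_{k_j}(\mu)}{c_j\,\chi_{k_{j-1}}(\lambda)} \tag{4.2}
$$

sum to $1$ over $\mu$. The process is therefore the Markov chain with transition probabilities (4.2), and its partition function is $\mathcal Z=\prod_jc_j>0$. This proves the first assertion of Theorem 1.1.

### 4.2 Correlation functions

*Proof of Theorem 1.1.* **Step 1: The Eynard–Mehta formula.** We recall the argument; see [BR, J]. Write $W_{j,i}=W_{j+1}\cdots W_i$, and let $M(a,b)=W_{0,L}(a,\partial_b)$ for $1\le a,b\le n$.

Expand $\det M$ by Cauchy–Binet. A subset of $\mathfrak X_j$ that omits one of its $\partial$'s contributes zero, because that state cannot be entered later. By Lemma 4.1(b), the remaining terms are the weights of the process. Thus $\det M=\pm\mathcal Z\ne0$.

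Take a finite set of sites $(j,l)$, with $l\in\mathbb N$, and a function $g$ on it, viewed as a diagonal matrix. Define

$$
\Phi(a;j,l)=W_{0,j}(a,l),\qquad\Psi(j,l;b)=W_{j,L}(l,\partial_b),\qquad\mathsf W(j,l;i,m)=\mathbf 1_{j<i}W_{j,i}(l,m).
$$

Inserting the factor $1+g$ at each position of the path replaces $M$ by $M+\Phi(1-g\mathsf W)^{-1}g\Psi$. Since $g\mathsf W$ is nilpotent,

$$
\mathbb E\prod_{\text{points}}(1+g)=\det\big(1+(1-g\mathsf W)^{-1}g\Psi M^{-1}\Phi\big)=\det\big(1+g(\Psi M^{-1}\Phi-\mathsf W)\big).
$$

So the process is determinantal. We take as its kernel the transpose of $\Psi M^{-1}\Phi-\mathsf W$.

This has the following meaning. The row vector $\Psi(j,l;\cdot)M^{-1}$ is the unique polynomial $\pi$ of degree less than $n$ which, started at position $0$, produces the same final $\partial$-entries as $U_l^j$ started at position $j$. Then $(\Psi M^{-1}\Phi)(j,l;i,m)$ is the coefficient of $U_m^i$ in the image of $\pi$ at position $i$.

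**Step 2: Polynomial division.** Put $P_r=\prod_{i\le r}(\xi-\xi_i)$, $F_j=\psi_jP_{r_j}$ and $r=r_j$. Since $\psi_j$ does not vanish at the $\xi_i$, there is a polynomial $Q$ of degree less than $r$ such that

$$h=(U_l^j-\psi_jQ)/P_r$$

is analytic near $\Omega$. We claim that $\pi=(P_n/P_r)Q$.

By Lemma 4.1(a), the image of this polynomial at position $i\le j$ is $F_iQ/P_r$, with zero $\partial$-entries. At position $j$ it equals $U^j_l-P_rh$. From there on, $P_rh$ evolves into $P_{r_i}(\psi_i/\psi_j)h$, again with zero $\partial$-entries. This proves the claim.

For $i>j$, subtracting $\mathsf W$ removes the image of $U_l^j$. Hence, in all cases,

$$
(\Psi M^{-1}\Phi-\mathsf W)(j,l;i,m)=[U_m^i]\left\{F_i\Big(\frac Q{P_r}-\mathbf 1_{i>j}\frac{U_l^j}{F_j}\Big)\right\}.
$$

The function $Q/P_r$ is the sum of the principal parts of $U_l^j/F_j$ at $\xi_1,\dots,\xi_r$. The right side is therefore

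$$
[U_m^i]\left\{F_i(\omega)\sum_\xi\operatorname{Res}_\xi\frac{U_l^j(\xi)}{F_j(\xi)(\omega-\xi)}\right\}, \tag{4.3}
$$

where the sum runs over the distinct points among $\xi_1,\dots,\xi_r$ and, if $i>j$, over $\xi=\omega$. The expression in braces is a function of $\omega$.

**Step 3: Change of variables.** Let $\varphi(\xi)=1/(F_j(\xi)(\omega-\xi))$. Take small circles around the poles listed in (4.3). Their preimage $\mathcal C$ under $\xi=z+z^{-1}$ covers them twice and is invariant under $z\mapsto z^{-1}$. Since $d\xi=(z-z^{-1})\,dz/z$,

$$
\oint U_l^j\,\varphi\,d\xi=\frac12\oint_{\mathcal C}\big(z^l\epsilon_j(z^{-1})-z^{-l}\epsilon_j(z)\big)\varphi\,\frac{dz}z=-\oint_{\mathcal C}z^{-l}\epsilon_j(z)\,\varphi\,\frac{dz}z.
$$

Now apply (4.1) with $\omega=w+w^{-1}$, and substitute

$$
z^{r_j}F_j(\xi)=\epsilon_j(z)E_j(z),\qquad \omega-\xi=w^{-1}(1-zw)(1-z^{-1}w),
$$

together with $l=v+r_j+1$ and $m=u+r_i+1$. This turns (4.3) into (1.3). ∎

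### 4.3 Comparison with the signed process

Let $\mathcal A^j$ consist of $A_j$ pairs $x^{\pm}$ of positive variables. Number these variables so that $\mathcal A^k$ comes first and $\mathcal A^1$ last. Let $\mathcal B^j$ be admissible and consist of $B_j$ positive variables. Consider the path that, for $j=1,\dots,k$, makes a time step with $\mathcal B^j$ followed by $2A_j$ level steps.

**Proposition 4.2.** If $B_1+\dots+B_k\le A_k+1$, then the normalized measure (1.1) is the marginal of the process of finite rank at the ends of these blocks.

By Theorem 1.3(c), this covers every case in which (1.1) is nonnegative for such specializations.

*Proof.* Each variable of a $\mathcal B^j$ adds at most one row. So in both measures all partitions have at most $A_k+1$ rows, and this length can be reached only with the last such variable.

Suppose that a partition in (1.1) violates the length constraint of the path. Then it has $A_k+1$ rows and sits at level $2A_k$. All later specializations except $\mathcal A^k$ are empty, so the partition equals $\lambda^{(k)}$, and the weight vanishes by (2.3).

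For the other tuples we compare the factors. Above level $2A_k$ the constraints are inactive, so the $j$-th block of level steps, $j<k$, sums to $s_{\lambda^{(j)}/\mu^{(j)}}(\mathcal A^j)$. The last block gives $\mathrm{sp}_{\lambda^{(k)}}(\mathcal A^k)$. Split each time step into single variables. The intermediate partitions have at most $A_k$ rows. Lemma 4.1(c) and (2.4) then show that $T^{(r)}(\mathcal B^j)$ and $T(\mathcal B^j)$ agree up to a constant factor. ∎

Suppose now that all $\alpha$- and $\beta$-parameters are smaller than $R$. The kernel $K^{\mathrm{SSP}}$ of [CM, Thm. 5.18] is $(2\pi\mathrm i)^{-2}$ times the integral of the bracket in (1.3) over $|w|=R$ and $|z|=R'$. Here $R'$ is slightly larger than $R$ if $i\le j$, and slightly smaller if $i>j$.

**Proposition 4.3.** If $k_i$ and $k_j$ are even, then

$$K(i,u;j,v)=K^{\mathrm{SSP}}(i,u;j,v)-K^{\mathrm{SSP}}(i,u;j,-v-k_j-2).$$

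*Proof.* As a form in $z$, the integrand is $z^{-l}\varphi(z+z^{-1})\,dz/z$ with $l=v+r_j+1$, up to a factor depending only on $w$. The second term has $-l$ in place of $l$. The substitution $z\mapsto z^{-1}$ turns it into the first integral taken over $|z|=1/R'$. The difference is minus the sum of the residues in $R'<|z|<1/R'$, which is (1.3). ∎

## 5. Sampling through the Berele insertion

We use two known facts about a symplectic tableau $P$ in the first $2r$ letters. Neither restricts the number of rows of $P$.

- **(B1)** [Ber]. Inserting a letter produces a symplectic tableau in the same alphabet, whose shape differs by one box. The weight is multiplied by the weight of the letter. The result and the shape of $P$ determine $P$ and the letter.
- **(B2)** [S, Lemmas 3.2, 3.3]; see also [CM, Lemmas 7.4, 7.5]. When a weakly increasing word is inserted, boxes are first removed, in strictly decreasing columns. Boxes are then added, in strictly increasing columns.

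We also need that *deleting the letters larger than $\bar r$ commutes with insertion*. A larger letter bumps only larger letters. It can cause a cancellation only in a row of index greater than $r$, and such rows contain no letter at most $\bar r$. A letter at most $\bar r$ follows the same bumping route as in the subtableau, until that route leaves the subtableau. The same holds for the sliding hole, which always moves towards the smaller neighbour.

The next proof is the usual intertwining argument; for single letters compare [N].

*Proof of Theorem 1.2.* Let $S_j$ be the subtableau of the first $k_j$ letters at time $t_j$, and let $\lambda^{(j)}$ be its shape. We prove two statements by induction. The shapes have the transition probabilities (4.2). Given $\lambda^{(0)},\dots,\lambda^{(j)}$, the tableau $S_j$ has law $\mathrm{wt}(S_j)/\chi_{k_j}(\lambda^{(j)})$, where $\mathrm{wt}$ is the product of the weights of the entries.

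For a level step both statements follow from the definition of $\chi_k$.

Consider a time step at level $2r$ with parameter $y$, starting from shape $\lambda$. By the commutation above, $S_j$ is obtained from $S_{j-1}$ by inserting a word $w$ in the first $2r$ letters. This word is independent of the past and has probability $y^{|w|}\mathrm{wt}(w)/c_j$.

Let $\mu$ be the new shape and $\kappa$ the shape after the last removal. By (B2), $\lambda/\kappa$ and $\mu/\kappa$ are horizontal strips, and $\kappa,\mu$ determine all intermediate shapes. By (B1), the map $(S_{j-1},w)\mapsto(S_j,\kappa)$ is injective. Each pair in its image has conditional probability

$$
\frac{\mathrm{wt}(S_j)\,y^{|\lambda/\kappa|+|\mu/\kappa|}}{c_j\,\chi_{2r}(\lambda)}. \tag{5.1}
$$

Sum (5.1) over *all* tableaux $S_j$ and all $\kappa$ for which the two skew shapes are horizontal strips. By Lemma 4.1(c) and (4.2), the total is $1$. All terms are positive, so every such pair lies in the image. Summing (5.1) over $\kappa$ now gives both statements. ∎

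## 6. Asymptotics at the wall

### 6.1 The kernel on even levels

Fix $\xi_0$ as in §1.3.3, and put

$$a_i=\frac1{\xi_i-\xi_0},\qquad b_j=\frac1{\eta_j-\xi_0},\qquad c=\frac1{\xi_{\max}-\xi_0}.$$

Since $y_j<x_*$, we have $0<b_j<c\le a_i$. For $p=(r,t)$, with $i\le r$ and $j\le t$ throughout,

$$
\begin{gathered}
\hat F_p(\zeta):=\frac{F_p(\xi_0+\zeta)}{F_p(\xi_0)}=\frac{\prod_i(1-a_i\zeta)}{\prod_j(1-b_j\zeta)},\\
D_p=\sum_jb_j-\sum_ia_i,\qquad V_p=\sum_ia_i(a_i-c)+\sum_jb_j(c-b_j).
\end{gathered}\tag{6.1}
$$

Let $\Gamma$ be the counterclockwise circle with centre $\xi_{\max}$ that passes through $\xi_0$. Write $\zeta=\xi-\xi_0$ and $v=\omega-\xi_0$. Let $p,q$ be comparable vertices. Up to a conjugation, which is trivial when $p=q$,

$$
\begin{aligned}
K(p,m;q,l)&=\int_{-2}^2\big(\mathbf 1_{p\preceq q}-\mathbf 1_{\omega<\xi_0}\big)\frac{\hat F_p(v)}{\hat F_q(v)}\,U_m(\omega)U_l(\omega)\,d\mu-J,\\
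J&=\int_{-2}^2d\mu(\omega)\oint_\Gamma\frac{d\xi}{2\pi\mathrm i}\,\frac{\hat F_p(v)}{\hat F_q(\zeta)}\,\frac{U_m(\omega)U_l(\xi)}{\xi-\omega}.
\end{aligned}\tag{6.2}
$$

To see this, start from (4.3). There $F_j$ is a constant multiple of $F_q$, and $[U_m]f=\int fU_m\,d\mu$. The only poles of $1/F_q$ are the $\xi_i$, all of which lie inside $\Gamma$. The point $\omega$ lies inside $\Gamma$ exactly when $\omega>\xi_0$. Adding or subtracting the residue at $\omega$ gives (6.2).

### 6.2 Uniform estimates

The circle $\Gamma$ is chosen so that each factor of $\hat F_p$ can be bounded separately. This is why no assumption on the distribution of the parameters is needed.

Drop the index $p$. Let $A\ge1$ be an upper bound for the $a_i$, assume $V>0$, and put

$$N=V/A^2,\qquad\Theta(v)=(1+A^2v^2)^{-N/4}.$$

**Lemma 6.1.** Let $\xi\in\Gamma$ and $\omega\in[-2,2]$.

(a) $|\hat F(\zeta)|^{-1}\le\Theta(|\zeta|)^2$.

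(b) If $v\le0$ or $2AD\le V$, then $0\le\hat F(v)\le e^{2(Dv)_+}\Theta(v)$.

(c) $|\xi-\omega|\ge\frac15\sqrt{|\zeta|^2+v^2}$.

(d) For any complex $\zeta$ with $A|\zeta|\le\frac12$,

$$\log\hat F(\zeta)=D\zeta-\tfrac12V\zeta^2+O\big(A|D||\zeta|^2+AV|\zeta|^3\big).$$

*Proof.* (a) On $\Gamma$ we have $2\operatorname{Re}\zeta=c|\zeta|^2$. Thus $|1-g\zeta|^2=1+g(g-c)|\zeta|^2$ for real $g$. For $0\le\delta\le A^2$, Bernoulli's inequality gives

$$1+\delta|\zeta|^2\ge(1+A^2|\zeta|^2)^{\delta/A^2},\qquad 1-\delta|\zeta|^2\le(1+A^2|\zeta|^2)^{-\delta/A^2}.$$

Use the first with $\delta=a_i(a_i-c)$ and the second with $\delta=b_j(c-b_j)$. Multiplying, we get $|\hat F|^2\ge(1+A^2|\zeta|^2)^N$ by (6.1).

(b), (d) A term-by-term computation gives

$$
(\log\hat F)'(\zeta)=\frac{D-\zeta\,\mathcal V(\zeta)}{1-c\zeta},\qquad\mathcal V(\zeta)=\sum_i\frac{a_i(a_i-c)}{1-a_i\zeta}+\sum_j\frac{b_j(c-b_j)}{1-b_j\zeta}.
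$$

For $A|\zeta|\le\frac12$ we have $\mathcal V(\zeta)=V(1+O(A|\zeta|))$, which proves (d).

For $v\le0$, integration gives

$$
\log\hat F(v)\le(Dv)_+-\int_0^{|v|}\frac{Vs\,ds}{(1+As)^2}\le(Dv)_+-\frac N4\log(1+A^2v^2).
$$

For $0<s<v$ all denominators lie in $(0,1]$, so $(\log\hat F)'(s)\le(D-Vs)/(1-cs)$. If the numerator is positive, then $s<D/V\le1/(2A)$, and so $1-cs\ge\frac12$. In either case the derivative is at most $2D_+-Vs$. Integrate, and use $e^{-Vv^2/2}\le\Theta(v)$.

(c) We have $|\zeta-v|^2=(1-cv)|\zeta|^2+v^2$ and $cv\le1$. The claim is clear if $cv\le\frac12$. Otherwise $|\zeta|\le2/c<4v$, so $v^2\ge(|\zeta|^2+v^2)/17$. ∎

We use two further elementary bounds. The signed arclength $h$ on $\Gamma$, measured from $\xi_0$, satisfies $2|h|/\pi\le|\zeta|\le|h|$. Also, since $(1+s/N)^N$ increases with $N$,

$$
\Theta(v)\le(1+Vv^2/8)^{-2}\qquad\text{for }N\ge8. \tag{6.3}
$$

### 6.3 The local law

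*Proof of Theorem 1.5.* For $p=q$, the first term of (6.2) is

$$\int_{\xi_0}^2U_lU_m\,d\mu=\frac2\pi\int_0^\theta\sin(l\phi)\sin(m\phi)\,d\phi.$$

It remains to bound $J$. Since $\xi_0$ is a maximizer, $Dv\le0$ for all $\omega\in[-2,2]$. Lemma 6.1(b) therefore gives $\hat F(v)\le\Theta(v)$. Since $N\ge2l$,

$$|U_l(\xi)|\le C_l(1+|\zeta|^2)^{l/2}\le C_l\,\Theta(|\zeta|)^{-1}.$$

Lemma 6.1(a),(c) and (6.3) now give

$$
|J|\le C'_{l,m}\iint_{\mathbb R^2}\frac{dv\,dh}{(1+Vv^2)^2(1+Vh^2)^2\sqrt{v^2+h^2}}=C_{l,m}V^{-1/2}.\qquad∎
$$

### 6.4 The two cusps

*Proof of Theorem 1.4.* For $\varepsilon=-1$ we have $a_i\le\frac14$. For $\varepsilon=1$ the $a_i$ are bounded by hypothesis. So $A$ can be taken to be a constant.

Let $p\prec q$ be two vertices of the chain. Let $\mathcal G$ be the list of the $a_i$ removed and the $b_j$ added in passing from $p$ to $q$. By (6.1),

$$
\frac{\hat F_p(v)}{\hat F_q(v)}=\prod_{g\in\mathcal G}(1-gv),\qquad D_q-D_p=\sum_{g\in\mathcal G}g,\qquad|V_q-V_p|\le A(D_q-D_p). \tag{6.4}
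$$

Since $D_q-D_p=O(\sigma^2)$, we have $V_p\sim\sigma^4/12$ at every vertex of the chain. In particular $N\asymp\sigma^4$, and eventually $2AD_p\le V_p$.

Now let $p,q$ be any two vertices of the chain, possibly equal, with limiting times $\tau,\tau'$. Let $m/\sigma\to\alpha\ge0$ and $l/\sigma\to\alpha'\ge0$. Substitute

$$\omega=2\varepsilon\cos(s/\sigma),\quad0\le s\le\pi\sigma,\qquad\zeta=-\varepsilon Z/\sigma^2.$$

Then $-\varepsilon\sigma^2v\to s^2$, $\ 4s^2/\pi^2\le\sigma^2|v|\le s^2$, and

$$
U_m(\omega)\,d\mu=\varepsilon^{m-1}\frac2{\pi\sigma}\sin\frac s\sigma\,\sin\frac{ms}\sigma\,ds,\qquad\frac{\varepsilon^{l-1}U_l(\xi)}\sigma\to\frac{\sin(\alpha'\sqrt Z)}{\sqrt Z}.
$$

The factor $\varepsilon^{m-l}$ is a conjugation, and we drop it.

**Step 1: The double integral.** By Lemma 6.1(d),

$$\hat F_p(v)\to e^{\tau s^2/2-s^4/24},\qquad\hat F_q(\zeta)\to e^{\tau'Z/2-Z^2/24}.$$

In the $Z$-plane, $\Gamma$ is a circle of radius $\sigma^2/c\to\infty$. It converges to the imaginary axis, oriented upwards if $\varepsilon=1$ and downwards if $\varepsilon=-1$. Also $d\xi/(\xi-\omega)\to dZ/(Z-s^2)$. Hence the integrand of $\sigma J$ converges pointwise to $-\varepsilon$ times the integrand of the double integral in (1.4).

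To dominate it, write $\varepsilon\xi=z+z^{-1}$ with $|z|\ge1$. Then $|z|^{1/2}-1\le|z^{1/2}-z^{-1/2}|=|\zeta|^{1/2}$, so

$$|U_l(\xi)|\le l\,(1+|\zeta|^{1/2})^{2l}.$$

We claim that $(1+|\zeta|^{1/2})^{2l}\,\Theta(|\zeta|)$ is bounded.

- For $|\zeta|\le1$, its logarithm is at most $2l|\zeta|^{1/2}-N|\zeta|^2/8\le C|Z|^{1/2}-|Z|^2/C$.
- For $|\zeta|\ge1$, it is at most $1$ as soon as $2l\le N/4$.

By Lemma 6.1(a), it follows that $|U_l(\xi)/\hat F_q(\zeta)|\le C\sigma\,\Theta(|\zeta|)$.

Next, $|v|\le4$ gives $\Theta(v)\le e^{-Vv^2/C}$. So Lemma 6.1(b) gives $\hat F_p(v)\le Ce^{-s^4/C}$.

Let $h$ be the signed arclength in the $Z$-plane. By Lemma 6.1(c) and (6.3), the integrand of $\sigma J$ is at most

$$
\frac{C\,s\,e^{-s^4/C}}{(1+h^2)^2\sqrt{s^4+h^2}}.
$$

This function is integrable on $(0,\infty)\times\mathbb R$. Thus $-\varepsilon\sigma J$ converges to the double integral in (1.4).

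**Step 2: The single integral.** Put $I=\int(\hat F_p/\hat F_q)\,U_mU_l\,d\mu$, which equals $\delta_{l,m}$ when $p=q$. The holes are determinantal with kernel $\delta-K$. By (6.2), the kernel under consideration is

$$
\delta-K=-\mathbf 1_{p\prec q}\,I+J\quad(\varepsilon=-1),\qquad K=-\mathbf 1_{p\succ q}\,I-J\quad(\varepsilon=1).
$$

In both cases the indicator equals $\mathbf 1_{\tau<\tau'}$. When it is $1$, (6.4) shows that $\hat F_p/\hat F_q$ equals $\prod(1-g|v|)$ if $\varepsilon=-1$, and $\prod(1+g|v|)^{-1}$ if $\varepsilon=1$. Here $\sum g\sim\sigma^2(\tau'-\tau)/2$.

Both products are nonnegative and at most $\exp\big(-|v|\sum g/(1+4A)\big)\le e^{-s^2/C}$. Both converge to $e^{(\tau-\tau')s^2/2}$. Hence $-\sigma I$ converges to the first term of (1.4).

**Step 3: Conclusion.** The sequences $l$ and $m$ were arbitrary. So $\sigma$ times the kernel converges to $\mathcal P$ uniformly for $\alpha,\alpha'$ in compact subsets of $[0,\infty)$. By Hadamard's inequality, we may pass to the limit in the Fredholm series for the Laplace functionals and for the gap probabilities. This proves convergence in distribution.

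Finally, the lowest hole is at $r+1-\ell(\lambda)$ and the lowest particle is at $\lambda_r+1$. This gives the last assertion. ∎

### 6.5 The kernel $\mathcal K$

At equal times, the kernel of [CM] is

$$
\mathcal K(\tau,\alpha;\tau,\alpha')=\int_{e^{-3\pi\mathrm i/4}\infty}^{e^{3\pi\mathrm i/4}\infty}\frac{d\xi}{2\pi\mathrm i}\int_{-\mathrm i\infty}^{\mathrm i\infty}\frac{d\eta}{2\pi\mathrm i}\,\frac{2\eta}{\eta^2-\xi^2}\,e^{\frac{\xi^4-\eta^4}{24}+\frac{\tau(\xi^2-\eta^2)}2-\alpha'\xi+\alpha\eta},
$$

with the $\xi$-contour in $\operatorname{Re}\xi\le0$.

*Proof of Theorem 1.6.* Setting $\eta=\mathrm is$ gives

$$
\begin{gathered}
\mathcal K(\tau,\alpha;\tau,\alpha')=\frac2\pi\int_0^\infty s\sin(\alpha s)\,e^{\tau s^2/2-s^4/24}\,\mathcal I(s)\,ds,\\
\mathcal I(s)=\int\frac{d\xi}{2\pi\mathrm i}\,\frac{e^{\xi^4/24+\tau\xi^2/2-\alpha'\xi}}{s^2+\xi^2}.
\end{gathered}\tag{6.5}
$$

Take the rays $\arg\xi=\pm3\pi/4$ as contour and put $Z=-\xi^2$. Then $Z$ runs up the imaginary axis, and

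$$(e^{-\alpha'\xi}-e^{\alpha'\xi})\,d\xi=\frac{\sin(\alpha'\sqrt Z)}{\sqrt Z}\,dZ.$$

Comparison with (1.4) proves the first assertion.

Now let $\alpha=\alpha'=a/\sqrt{6\tau}$, and move the rays to $\arg\xi=\pm2\pi/3$. On these rays,

$$\operatorname{Re}\xi^4\le0,\qquad\operatorname{Re}\xi^2=-|\xi|^2/2,\qquad|s^2+\xi^2|\ge\tfrac{\sqrt3}2s^2.$$

Rescale $\xi$ by $\tau^{-1/2}$. We see that $\sqrt\tau\,s^2\,\mathcal I(s)$ is bounded for $s>0$ and $\tau\ge1$. By dominated convergence, it tends to $\int e^{\xi^2/2}\frac{d\xi}{2\pi\mathrm i}=(2\pi)^{-1/2}$, uniformly in $s\ge1$.

With $h=s^2-6\tau$, the exponential in (6.5) equals $e^{3\tau^2/2}e^{-h^2/24}$. The range $s^2\le3\tau$ is negligible, because $|\sin(\alpha s)|/s\le\alpha$ and $e^{-h^2/24}\le e^{-3\tau^2/8}$ there. On the remaining range we have $ds/s=dh/(2(6\tau+h))$, and $\sin(\alpha s)\to\sin a$ for fixed $h$. Dominated convergence gives

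$$
\tau^{3/2}e^{-3\tau^2/2}\,\mathcal K(\tau,\alpha;\tau,\alpha)\to\frac2\pi\cdot\frac{\sin a}{12\sqrt{2\pi}}\int_{\mathbb R}e^{-h^2/24}\,dh=\frac{\sin a}{\sqrt3\,\pi}.
$$

For $a=3\pi/2$ and large $\tau$, the continuous function $\mathcal K(\tau,\alpha;\tau,\alpha)$ is negative. It therefore cannot be a one-point density. ∎

**Remark 6.2.** At unequal times, $\mathcal P$ is still obtained by antisymmetrizing $\mathcal K$ in $\alpha'$, provided that the Gaussian term of $\mathcal K$ carries a minus sign. The plus sign in [CM] appears to be a misprint. Theorem 1.6 does not involve that term.
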